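\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Prob}{\operatorname{Prob}}
\begin{document}

\title{Optimal bounds on the signal from unequal domains
of disoriented chiral condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The probability that the neutral pion fraction exceeds $t$ is bounded for
any number of independent domains of disoriented chiral condensate with any
weights. At a given weight of the largest domain, its exact infimum is found
for all $t\ge1/3$ and its exact maximum for all $t\ge1/2$. Moving weight
from a smaller domain to a larger one never lowers it when $t\ge1/2$, and
this remains true at finite multiplicity. The optimal bound on events poor
in neutral pions is also obtained.
\end{abstract}

\maketitle

When hot hadronic matter cools quickly through the chiral transition, the
pion field may settle for a time along a random direction in isospin space
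\cite{RW}. Such a disoriented chiral condensate (DCC) would reveal itself
through the fraction $f=n_0/n$ of neutral pions among the $n$ pions emitted.
For one domain and large $n$ the density of $f$ is \cite{single}
\begin{equation}
P_1(f)=\frac{1}{2\sqrt f},\qquad 0<f<1, \label{one}
\end{equation}
whereas uncorrelated emission concentrates $f$ at $1/3$.

A heavy ion collision is expected to produce several domains (see
\cite{MS} for a review). Amado and Kogan \cite{AK} and Amado and Lu
\cite{AL} showed how equal domains wash out Eq.~(\ref{one}), and exact
formulas for equal weights are surveyed in \cite{For}. Zhang and Li
\cite{ZL} solved the case of two unequal domains. They also showed that the
signal survives when one domain emits $80\%$ of the pions and infinitely
many equal domains share the rest. One domain plus a background is likewise
the hypothesis behind the limits of \cite{WA98}. For general domain sizes,
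Chow and Cohen \cite{CC} bounded the variance of the pion numbers from
below. Hormuzdiar and Hsu \cite{HH} argued that rare events with large $f$
should be the most robust signal. They computed the rate of such events
numerically, for equal domains with and without a background.

These works do not determine the range of that rate when the number and the
sizes of the domains are unknown. We determine it here in terms of the
largest weight alone. As in \cite{ZL}, let
\begin{equation}
f=\sum_{i=1}^N\alpha_if_i,\qquad
\alpha_1\ge\alpha_2\ge\dots\ge0,\qquad \sum_i\alpha_i=1,
\end{equation}
where the $f_i$ are independent with density (\ref{one}). An incoherent
background is included as a limit of many small domains. We write
$a=\alpha_1$, $T_\alpha(t)=\Prob(f>t)$ and $x_+=\max(x,0)$. A second set of
weights $\beta$ majorizes $\alpha$, written $\alpha\prec\beta$, if
$\alpha_1+\dots+\alpha_j\le\beta_1+\dots+\beta_j$ for every $j$. We shall
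prove three statements, valid for all $N$ and all weights.

(I) For $t\ge1/2$,
\begin{equation}
\alpha\prec\beta\quad\Longrightarrow\quad T_\alpha(t)\le T_\beta(t).
\label{order}
\end{equation}
In particular, with $k=\lfloor1/a\rfloor$ entries equal to $a$,
\begin{equation}
T_\alpha(t)\le T_{\max}(a,t)\equiv T_{(a,\dots,a,1-ka)}(t). \label{upper}
\end{equation}

(II) For $t\ge1/3$,
\begin{equation}
T_\alpha(t)\ge T_{\min}(a,t)\equiv
\left[1-\sqrt{\frac13+\frac{t-1/3}{a}}\;\right]_+ . \label{lower}
\end{equation}

(III) For $0\le t\le1/3$,
\begin{equation}
\Prob(f\le t)\le\sqrt t . \label{cent}
\end{equation}

All three bounds are optimal. Equation (\ref{upper}) is attained by
definition, and Eq.~(\ref{cent}) is attained by a single domain. If
$\alpha_2=\dots=\alpha_N$ and $N\to\infty$, then $f$ tends in mean square to
$af_1+(1-a)/3$, whose tail is $T_{\min}$. For $a=0.8$ this is the example of
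\cite{ZL}. Statement (II) therefore says that this example is the least
favorable configuration, for every $a$ and every cut above the mean.

Inequalities of the form (\ref{order}) go back to Proschan \cite{Pro}, who
treated symmetric log-concave densities. They are also known in suitable
ranges for gamma variables \cite{gamma}, and extremal probabilities for
Gaussian quadratic forms were studied in \cite{SB}. The density (\ref{one})
belongs to neither class. The theorem of Marshall and Proschan \cite{MP}
applies to it, but orders averages of convex functions, not probabilities.
Yu's comparison \cite{Yu} applies at a fixed product of the weights, not at
a fixed sum. Following Proschan, we start from a transfer of weight between
two domains. The new step is to control the asymmetry of its effect.

Call a nonnegative integrable function \emph{of type $\mu$} if it is a
mixture, with nonnegative coefficients, of symmetric unimodal functions
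whose centers are at most $\mu$. We need three properties.
\begin{itemize}
\item[(a)] A function of type $\mu$ is nonincreasing on $[\mu,\infty)$,
because each component is.
\item[(b)] The convolution of functions of types $\mu$ and $\mu'$ has type
$\mu+\mu'$. This follows from Wintner's theorem that a convolution of
symmetric unimodal densities is symmetric and unimodal \cite{DJ}.
\item[(c)] A unimodal $g$ with $g(\mu-x)\ge g(\mu+x)$ for all $x\ge0$ has
type $\mu$. Indeed, $g$ is the integral over $h>0$ of the indicators of the
intervals $\{g>h\}$, and their midpoints are at most $\mu$.
\end{itemize}
By (c), the density of $\alpha_if_i$ has type $\alpha_i/2$.

Take two domains with weights $p>q>0$, normalized for now by $p+q=1$, and
put $d=p-q$. Each $f_i$ is the square of a uniform variable on $[0,1]$.
Hence $F(y)=\Prob(pf_1+qf_2\le y)$ is the area of the part of an ellipse
inside the unit square. For $0\le y\le1$,
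\begin{equation}
F(y)=\frac{y\omega+r_p+r_q}{2\sqrt{pq}},\qquad
\omega=\frac\pi2-\theta_p-\theta_q . \label{two}
\end{equation}
Here $\theta_c=\arccos\sqrt{c/y}$ and $r_c=\sqrt{c(y-c)}$ for $y>c$, and
both vanish for $y\le c$. The derivative of Eq.~(\ref{two}) is the
two-domain density of \cite{ZL}. A transfer toward the larger domain is
generated by $D=\partial_p-\partial_q$. Define
\begin{equation}
K(y)=\int_0^y DF(x)\,dx .
\end{equation}
The transfer preserves the mean, so $K(1)=0$. Thus $K$ vanishes outside
$(0,1)$. We claim that $K$ has type $1/2$.

From $\partial_c(y\theta_c-r_c)=-r_c/c$ we obtain the continuous function
\begin{equation}
\lambda(y)\equiv4(pq)^{3/2}K'(y)=d\,y\,\omega+r_p-r_q ,
\end{equation}
with $\lambda(0)=\lambda(1)=0$. Two differentiations give, for $y\ne p,q$,
\begin{equation}
2y\lambda''(y)=M_q-M_p,\qquad
M_c=\sqrt{\frac{c}{y-c}}\left(c+\frac{pq}{y-c}\right)\quad(y>c),
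\end{equation}
with $M_c=0$ for $y<c$. When $y>p$ we have $M_p>M_q$. So $\lambda$ is linear
on $[0,q]$, convex on $[q,p]$ and concave on $[p,1]$.

On $(0,q]$ we have $\lambda=\pi d\,y/2>0$. On $[p,1)$ we have
$0<\omega<\pi/2$, and the identities $c=y\cos^2\theta_c$ and
$r_c=y\sin\theta_c\cos\theta_c$ give
\begin{equation}
d=y\cos\omega\,\sin(\theta_q-\theta_p),\qquad
r_p-r_q=-y\sin\omega\,\sin(\theta_q-\theta_p).
\end{equation}
Therefore $\lambda=d\,(y\omega-\tan\omega)<0$ there. By convexity on
$[q,p]$, $\lambda$ changes sign exactly once, so $K$ is nonnegative and
unimodal.

Next let $\Lambda(y)=\lambda(y)+\lambda(1-y)$. This function vanishes at $0$
and is concave on $[0,q]$. On $[q,p]$ it is convex and symmetric about
$1/2$, hence nonincreasing on $[q,1/2]$. Once negative, it thus stays
negative up to $y=1/2$. But $\Lambda$ is a positive multiple of the
derivative of $K(y)-K(1-y)$, which vanishes at $y=0$ and at $y=1/2$. It
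follows that
\begin{equation}
K(y)\ge K(1-y),\qquad 0\le y\le1/2,
\end{equation}
and (c) proves the claim.

Now let the two domains be any pair out of $N$, with $p+q=L$. By scaling,
their function $K$ has type $L/2$. Let $R$ be the contribution of the other
domains to $f$. Then $T_\alpha(t)=1-\langle F(t-R)\rangle$, and
\begin{equation}
DT_\alpha(t)=-\frac{d}{dt}\langle K(t-R)\rangle . \label{transfer}
\end{equation}
We may differentiate under the average because $DF$ is continuous and
bounded, locally uniformly in $p,q$. By (b), $\langle K(t-R)\rangle$ has
type $L/2+(1-L)/2=1/2$ as a function of $t$. By (a), $DT_\alpha(t)\ge0$ for
$t\ge1/2$. Transfers that start at $p=q$ or end at $q=0$ are covered by
continuity. If $\alpha\prec\beta$, finitely many transfers lead from
$\alpha$ to $\beta$ \cite{MO}. This proves (I).

The same argument works at finite multiplicity. For emission in coherent
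states, $n_0$ is binomial with parameters $n$ and $f$ once $n$ and the
orientations are given. Then $\Prob(n_0\ge m)=\Prob(f-B>0)$, where $B$ is
the $m$th smallest of $n$ independent uniform variables. The density of $B$
is unimodal and proportional to $x^{m-1}(1-x)^{n-m}$. If $n/2<m\le n$, then
$m-1\ge n-m$, and (c) shows that the density of $-B$ has type $-1/2$.
Replacing $R$ by $R-B$ and $t$ by $0$ in Eq.~(\ref{transfer}) gives
\begin{equation}
\alpha\prec\beta\quad\Longrightarrow\quad
\Prob_\alpha(n_0\ge m)\le\Prob_\beta(n_0\ge m),\qquad m>n/2. \label{finite}
\end{equation}
For these cuts the two extreme configurations are thus the same at every
$n$.

We turn to (II), which for $t<1/2$ needs a different argument. Put
$Z_i=3f_i-1$. These variables lie in $[-1,2]$, with
\begin{equation}
\langle Z\rangle=0,\quad\langle Z^2\rangle=\frac45,\quad
\langle Z^3\rangle=\frac{16}{35},\quad\langle Z^4\rangle=\frac{48}{35}.
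\label{mom}
\end{equation}
Let $z=1/3+(t-1/3)/a$. We may assume $1/3\le z<1$, since otherwise
$T_{\min}=0$. The event $f\le t$ is the event $f_1\le z(1-\rho)$, where
\begin{equation}
\rho=\sum_{i\ge2}b_iZ_i,\qquad b_i=\frac{\alpha_i}{3az}\in[0,1].
\end{equation}
Averaging first over $f_1$, and using $1\le\sqrt{3z}$, we find
\begin{equation}
\Prob(f\le t)\le\sqrt z\,\langle H(\rho)\rangle,\qquad
H(x)=\min\left\{\sqrt3,\sqrt{(1-x)_+}\right\}.
\end{equation}
So (II) follows if, for all $b_i\in[0,1]$,
\begin{equation}
\langle H(\rho)\rangle=\sqrt3\,\Prob(Z_1+\rho\le0)\le1 . \label{key}
\end{equation}
Set $b_1=1$ and $\nu=\sum_{i\ge1}b_i^2$. We use a fourth moment bound (see,
e.g., \cite{HZZ}) for small $\nu$ and a Fourier integral for large $\nu$. A
division of this kind is familiar from Ball's work on sections of the cube
\cite{Ball}.

Suppose first that $\nu\le15/4$. The polynomial
\begin{equation}
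Q(x)=1-\frac x2+x^2\left(-\frac{7}{200}+\frac{11x}{500}
+\frac{x^2}{300}\right) \label{Q}
\end{equation}
satisfies $Q\ge H$, as we check on three intervals.
\begin{itemize}
\item On $[-2,1]$ the bracket in Eq.~(\ref{Q}) increases from
$-197/3000>-1/15$. Since $2(1+\sqrt3)^2<15$,
\[
H(x)=1-\frac x2-\frac{x^2}{2(1+\sqrt{1-x})^2}
\le1-\frac x2-\frac{x^2}{15}\le Q(x).
\]
\item On the negative axis the cubic $Q'$ is largest at
$x=-(33+\sqrt{1789})/20$, where $Q'<-0.012$. Hence $Q(x)\ge Q(-2)\ge\sqrt3$
for $x\le-2$.
\item For $x\ge1$ we have $H=0$ and $Q''>1/10$. Since $Q(2.6)>0.002$ and
$|Q'(2.6)|<0.002$, Taylor's theorem gives $Q(x)\ge Q(2.6)-5Q'(2.6)^2>0$.
\end{itemize}
Let $\sigma^2=\langle\rho^2\rangle=\frac45(\nu-1)\le\frac{11}5$. Equation
(\ref{mom}) and $b_i\le1$ give $\langle\rho^3\rangle\le\frac47\sigma^2$. The
fourth cumulant of $Z$ is negative, so
$\langle\rho^4\rangle\le3\sigma^4\le\frac{33}5\sigma^2$. Therefore
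\begin{equation}
\langle H(\rho)\rangle\le
1+\sigma^2\left(-\frac7{200}+\frac{11}{875}+\frac{11}{500}\right)
=1-\frac{3\sigma^2}{7000}\le1 .
\end{equation}

Suppose next that $\nu>15/4$. Let $\chi(w)=\langle e^{iwZ\sqrt5/2}\rangle$
be the characteristic function of $Z$ scaled to unit variance, and put
$\kappa=\ln(7/3)$. Apply $\cos x\le1-x^2/2+x^4/24$ to the difference of two
independent copies. This gives
\begin{equation}
|\chi(w)|^2\le1-w^2+\frac37w^4\le e^{-\kappa w^2},\qquad0\le w\le1 .
\label{small}
\end{equation}
The last step holds because $e^{-\kappa x}-1+x-3x^2/7$ is concave on
$[0,1]$, as $\kappa^2<6/7$, and vanishes at both ends. For $w\ge1$ write
$|\chi(w)|=|\int_0^1e^{isu^2}du|$ with $s=3\sqrt5\,w/2$. The integral over
$(0,\infty)$ has modulus $\sqrt{\pi/4s}$. The integral over $(1,\infty)$ has
modulus at most $1/2s$, as is seen on the contour $u^2=1+ix$, $x\ge0$. Thus
\begin{equation}
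|\chi(w)|\le\sqrt{\frac{\pi}{4s}}+\frac1{2s}
<\frac{0.64}{\sqrt w}<\sqrt{\frac{3}{7w}},\qquad w\ge1 . \label{large}
\end{equation}
Equations (\ref{small}) and (\ref{large}) say that
$|\chi(w)|^2\le e^{-w^2\eta(w)}$, where $\eta=\kappa$ for $w\le1$ and
$\eta=(\kappa+\ln w)/w^2$ for $w\ge1$. Since $2\kappa>1$, the function
$\eta$ is nonincreasing, and so
\begin{equation}
|\chi(b_iw)|\le e^{-b_i^2w^2\eta(w)/2}. \label{modulus}
\end{equation}

We also need the imaginary part of $\chi$. Let $g$ be the density of $Z$ and
$\Delta(x)=g(x)-g(-x)$. Then $\Delta\le0$ on $(0,1)$ and $\Delta\ge0$ on
$(1,\infty)$. Moreover $\int_0^\infty x\Delta\,dx=\langle Z\rangle=0$. For
$s>0$ the function $\sin(sx)/x=s\int_0^1\cos(sxu)\,du$ has Lipschitz
constant $s^3/6$ in the variable $x^2$. Hence
\begin{equation}
|\langle\sin sZ\rangle|
=\left|\int_0^\infty\!\left(\frac{\sin sx}{x}-\sin s\right)x\Delta\,dx\right|
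\le\frac{s^3}6\int_0^\infty\!(x^2-1)\,x\Delta\,dx
=\frac{s^3}6\langle Z^3\rangle .
\end{equation}
That is, $|\operatorname{Im}\chi(w)|\le\gamma w^3/6$ with
$\gamma=2\sqrt5/7$.

Let $\Phi(w)=\prod_{i\ge1}\chi(b_iw)$. For any complex numbers $\chi_i$,
induction shows that
$|\operatorname{Im}\prod_i\chi_i|\le
\sum_i|\operatorname{Im}\chi_i|\prod_{j\ne i}|\chi_j|$. With
Eq.~(\ref{modulus}), $\sum b_i^3\le\nu$ and $xe^{-x}\le1/e$, we get
\begin{equation}
\frac{|\operatorname{Im}\Phi(w)|}{w}
\le\frac{\gamma\nu}{6}\,w^2e^{-\kappa(\nu-1)w^2/2}
\le\frac{\gamma\nu}{3e\kappa(\nu-1)},\qquad0<w\le1 .
\end{equation}
For $w\ge1$, Eq.~(\ref{modulus}) gives $|\Phi(w)|\le(3/7w)^{\nu/2}$. The
inversion formula \cite{GP} now yields
\begin{align}
\Prob(Z_1+\rho\le0)
&=\frac12-\frac1\pi\int_0^\infty\operatorname{Im}\Phi(w)\,\frac{dw}w
\nonumber\\
&\le\frac12+\frac{\gamma\nu}{3\pi e\kappa(\nu-1)}
+\frac2{\pi\nu}\left(\frac37\right)^{\nu/2}.
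\end{align}
The right side decreases with $\nu$. At $\nu=15/4$ it is below
$0.5+0.0402+0.0347=0.5749$, while $1/\sqrt3>0.5773$. This completes the
proof of Eq.~(\ref{key}), and of (II).

To prove (III) we use Pr\'ekopa's theorem that marginals of a log-concave
function are log-concave \cite{Pre}, in the same way as \cite{Yu}. The
variables $x_i=-\ln f_i$ are exponential, so their joint density is
log-concave. The set $\sum_i\alpha_ie^{-x_i-\tau}\le1$ is convex in
$(x,\tau)$. Therefore
\begin{equation}
\psi(\tau)=\ln\Prob(f\le e^\tau)-\tau/2
\end{equation}
is concave. We have $\psi(0)=0$, and (II) at $t=1/3$ gives
$\psi(-\ln3)\le0$. Concavity forces $\psi\le0$ for all $\tau\le-\ln3$, which
is Eq.~(\ref{cent}).

The ranges of $t$ in Eqs.~(\ref{order}), (\ref{lower}) and (\ref{cent})
cannot be enlarged. For $0<t<q\le1/2$, Eq.~(\ref{two}) gives
$T_{(p,q)}(t)=1-\pi t/(4\sqrt{pq})$. This falls as the two weights move
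apart, contrary to Eq.~(\ref{order}). For $0<t<1/3$ and $a=1-3t$ the right
side of Eq.~(\ref{lower}) is $1$, whereas $T_\alpha(t)<1$. For $1/3<t<1$,
many equal domains give $\Prob(f\le t)\to1>\sqrt t$.

As an example take $a=0.8$ as in \cite{ZL}, and the cut $t=0.6$ of
\cite{HH}. Equations (\ref{upper}), (\ref{lower}) and (\ref{two}) give
\begin{equation}
0.1835<\Prob(f>0.6)<0.1849,
\end{equation}
however the remaining pions are divided among domains. A predominant domain
is not required for a lower bound. For every $a>0$, Eq.~(\ref{lower})
guarantees a tail out to $f=(1+2a)/3$ that does not depend on $N$.

The bounds may also be averaged over weights that vary from event to event,
independently of the orientations. Let $\overline T(t)$ be the averaged
tail. Since $T_{\min}$ is nondecreasing in $a$, (II) gives
\begin{equation}
\Prob(\alpha_1\ge a)\le\frac{\overline T(t)}{T_{\min}(a,t)},
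\qquad\frac13\le t<\frac{1+2a}3 .
\end{equation}
Within this model, a limit obtained by counting such events under the
hypothesis of one domain plus background thus holds for every arrangement of
the other domains. In the opposite direction, (I) gives
$T_\alpha(1/2)\le1-1/\sqrt2$ always. If $\alpha_1\le1/2$, then
$\alpha\prec(1/2,1/2)$ and $T_\alpha(1/2)\le1-\pi/4$. Hence
\begin{equation}
\Prob(\alpha_1>1/2)\ge
\frac{\overline T(1/2)-(1-\pi/4)}{\pi/4-1/\sqrt2}.
\end{equation}
This is a converse to the result of \cite{ZL}. If neutral pions are the
majority in more than $1-\pi/4\approx21.5\%$ of the events, then some events
must contain a predominant domain.

Conclusion: For independent DCC domains of any number and sizes, the largest
weight fixes the exact range of $\Prob(f>t)$ for $t\ge1/2$, and its exact
infimum for $t\ge1/3$. The signal is weakest when the remaining pions come
from infinitely many small domains. For $t\ge1/2$ it is strongest when the
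other domains are as large as possible. For $t\le1/3$ no set of domains
gives more events with $f\le t$ than a single domain does. We have not
determined the maximum for $1/3\le t<1/2$, and interactions between domains
lie outside the model.

\end{document}
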